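\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\dv}{div}

\title[A calibration on three-dimensional cones]{A calibration for a free boundary problem\\ on three-dimensional cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, Barker, Gardiner and Zhao used interval arithmetic to show that, on the cone of slope $c\leq 0.43$ in $\R^4$, the symmetric homogeneous solution of the one-phase problem is the unique minimizer for its boundary data. We prove this by hand, for $c\leq 2/\sqrt{21}=0.436\ldots$, using two explicit vector fields and an integration by parts.
\end{abstract}

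\maketitle

\section{Introduction}

We consider the one-phase problem
\[
\Delta u=0 \ \text{ in } \{u>0\},\qquad |\nabla u|=1 \ \text{ on } \partial\{u>0\},
\]
on the cone $\C=\{(x',x_4)\in\R^3\times\R : x_4=c|x'|\}$, where $c\geq0$. Its energy, which goes back to Alt and Caffarelli \cite{ac81}, is
\[
J_c(\psi)=\int_{\C_1}|\nabla \psi|^2+\chi_{\{\psi>0\}},\qquad \C_1=\C\cap\{|x'|<1\}.
\]
The question is whether the vertex can lie on the free boundary of a minimizer.

On two-dimensional cones of positive slope it cannot, by a theorem of Allen and Chang-Lara \cite{acl15}. For area-minimizing hypersurfaces the corresponding question was treated by Morgan \cite{m02}. On $\C$, Allen \cite{a17} reduced the question to the minimality of one homogeneous solution $u_c$. He proved that $u_c$ is stable exactly when $c$ is at most a certain constant $c_0$, and that it is a minimizer when $c$ is sufficiently small. Allen, Barker, Gardiner and Zhao \cite{abgz} computed $c_0\approx0.5884$ and showed that $u_c$ is the unique minimizer for $c\leq0.43$. Their proof traps an arbitrary minimizer between families of subsolutions and supersolutions. The supersolutions are glued from several pieces, and both families are verified by computer. This barrier method was used by De Silva and Jerison \cite{dj09} for their singular minimizer in $\R^7$, and it remains the method of recent work on minimizing cones \cite{ftw,cv}.

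In Theorem \ref{t:main} we prove the result of \cite{abgz} for $c\le 2/\sqrt{21}$, a range which contains $[0,0.43]$. We add to $J_c(\psi)-J_c(u_c)$ the integral of a divergence, which is zero, and check that the new integrand is nonnegative. This applies to every competitor $\psi$. We therefore need no barriers, no comparison principle, no existence or regularity theory for minimizers, and no machine computation. The range $2/\sqrt{21}<c\leq c_0$ is not settled here.

An argument of this kind is a calibration. See \cite{abd03,bf18} for the general method, the latter covering functionals such as $J_c$, and \cite{l91,dp09} for minimal cones. On the positivity set of $u_c$ we use the classical proof of Hardy's inequality by completing a square, modeled on the weight $r^{-1/2}$ from the stability analysis in \cite{cjk04,a17}. The gradient bound in Lemma \ref{l:gradient} is a variant of the subsolution condition of \cite{a17,abgz}, with a linear function in place of their second Legendre function. The new ingredients are the direct proof of that bound and the field of Lemma \ref{l:zero}, which takes the place of all the supersolutions.

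\subsection{Outline and Notation}
Section \ref{s:prelim} introduces coordinates and the solution $u_c$, and Section \ref{s:location} locates its free boundary. Section \ref{s:positive} treats the positivity set. Section \ref{s:zero} treats the zero set and ends with the proof of Theorem \ref{t:main}. The following conventions hold throughout.
\begin{itemize}
\item $\kappa=1/(1+c^2)$. We always assume $c^2\leq 4/21$, that is, $21/25\leq\kappa\leq1$.
\item $r=|x'|$ and $t=x_3/r\in[-1,1]$, and $\theta$ is the angle around the $x_3$-axis.
\item Gradients, divergences, norms and integrals are those of the metric of $\C$.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

The metric and the volume element of $\C$ are
\[
\frac{dr^2}{\kappa}+r^2\Big(\frac{dt^2}{1-t^2}+(1-t^2)\,d\theta^2\Big),\qquad \kappa^{-1/2}r^2\,dr\,dt\,d\theta .
\]
For functions $A,B$ of $t$, let $\langle A,B\rangle$ denote the vector field $A\,\partial_r+r^{-1}B\,\partial_t$. Then
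\begin{equation}\label{e:rules}
|\langle A,B\rangle|^2=\frac{A^2}{\kappa}+\frac{B^2}{1-t^2},\qquad
\dv\big(r^n\langle A,B\rangle\big)=r^{n-1}\big((n+2)A+B'\big).
\end{equation}
Away from the vertex this field is smooth wherever $A$ and $B/(1-t^2)$ are smooth functions of $t$, including on the axis $t=\pm1$.

Since $\nabla(rf(t))=\langle\kappa f,(1-t^2)f'\rangle$, the function $rf(t)$ is harmonic when
\begin{equation}\label{e:legendre}
\big((1-t^2)f'\big)'+2\kappa f=0 .
\end{equation}
The solutions that are regular at $t=1$ are given on $(-1,1]$ by
\[
f(t)=\sum_{n\geq0}a_n(1-t)^n,\qquad a_{n+1}=\frac{n^2+n-2\kappa}{2(n+1)^2}\,a_n .
\]
Take $a_0>0$. Then $a_1=-\kappa a_0$, and $a_n\leq0$ for all $n\geq1$. Hence $f'>0$ and $f(t)\leq a_0(1-\kappa(1-t))$. As $\kappa>1/2$, it follows that $f$ has exactly one zero $t_c\in(-1,1)$. We fix $a_0$ by the free boundary condition
\begin{equation}\label{e:normal}
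(1-t_c^2)f'(t_c)^2=1 .
\end{equation}
The solution studied in \cite{a17,abgz}, where it is written $\tilde u_c$, is
\[
u=u_c=\max\{rf(t),0\}.
\]
We write $\Omega=\{t>t_c\}$ for its positivity set and $Z=\{t<t_c\}$ for the interior of its zero set. Their common boundary contains the vertex.

\section{The location of the free boundary}\label{s:location}

We need only one estimate on $t_c$.

\begin{lemma}\label{l:tc}
We have $t_c\geq-2c^2/(3+c^2)$. In particular,
\[
t_c\geq-\frac8{67}>-\frac3{25}>-\frac18 .
\]
\end{lemma}

\begin{proof}
By \eqref{e:legendre}, $f$ is a Dirichlet eigenfunction of the cap $\{t>t_c\}$ of the unit sphere, with eigenvalue $2\kappa$. It is positive, so $2\kappa$ is the first eigenvalue. The Rayleigh quotient of $t-t_c$ gives
\[
2\kappa\leq\frac{\int_{t_c}^1(1-t^2)\,dt}{\int_{t_c}^1(t-t_c)^2\,dt}=\frac{2+t_c}{1-t_c}.
\]
Thus $t_c\geq(2\kappa-2)/(2\kappa+1)=-2c^2/(3+c^2)$, and we recall that $c^2\leq4/21$.
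\end{proof}

\section{A vector field on the positivity set}\label{s:positive}

On $\Omega$ we define
\begin{equation}\label{e:W}
W=\frac1r\Big\langle\frac\kappa2,\ (1-t)\,m(t)\Big\rangle,\qquad m(t)=\frac{19+2t}{100}.
\end{equation}
Since $m(-1/8)=3/16$, Lemma \ref{l:tc} gives
\begin{equation}\label{e:m}
3/16\leq m<1\quad\text{on }[t_c,1].
\end{equation}

\begin{lemma}\label{l:hardy}
For $t_c<t<1$ we have $\dv W>|W|^2$.
\end{lemma}

\begin{proof}
We have $((1-t)m)'=-\frac{21}{100}+\frac{1-t}{25}$, so \eqref{e:rules} gives
\begin{align*}
r^2\big(\dv W-|W|^2\big)&=\frac\kappa4+\big((1-t)m\big)'-\frac{1-t}{1+t}\,m^2\\
&=\Big(\frac\kappa4-\frac{21}{100}\Big)+\frac{1-t}{1+t}\cdot\frac{39+324t-4t^2}{10^4}.
\end{align*}
The first term is nonnegative. The quadratic $39+324t-4t^2$ is concave, and it takes the values $39/625$ at $t=-3/25$ and $359$ at $t=1$. It is therefore positive on $[t_c,1]$.
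\end{proof}

\begin{lemma}\label{l:gradient}
For $t_c<t<1$ we have $|\nabla u+uW|\geq1$.
\end{lemma}

\begin{proof}
Fix $t$ and put $\mu=\frac3{16}\cdot\frac{1-t}{1+t}$. Since
\[
\nabla u+uW=\big\langle\tfrac32\kappa f,\ (1-t^2)f'+(1-t)mf\big\rangle
\]
and $f,f'>0$, we obtain from \eqref{e:rules} and \eqref{e:m} that
\[
|\nabla u+uW|^2\geq E+2\mu(1+t)ff',\qquad\text{where } E=2\kappa f^2+(1-t^2)(f')^2 .
\]
By \eqref{e:legendre} and \eqref{e:normal}, $E'(s)=2sf'(s)^2$ and $E(t_c)=1$. Integrating \eqref{e:legendre} also gives
\[
(1+s)f'(s)=\frac{2\kappa}{1-s}\int_s^1f ,
\]
which increases with $s$ because $f$ does. Hence
\[
(1+t)f'(t)f(t)=\int_{t_c}^t(1+t)f'(t)f'(s)\,ds\geq\int_{t_c}^t(1+s)f'(s)^2\,ds .
\]
Combining these facts,
\begin{align*}
|\nabla u+uW|^2-1&\geq2\int_{t_c}^t\big(s+\mu(1+s)\big)f'(s)^2\,ds\\
&=2\int_{t_c}^t\Big[1+\mu-\frac1{1+s}\Big]\Big[(1+s)^3f'(s)^2\Big]\frac{ds}{(1+s)^2}.
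\end{align*}
Both brackets increase with $s$, and the second is positive. By Chebyshev's inequality, the mean of a product of increasing functions is at least the product of their means. So it suffices to show that the first bracket has nonnegative mean with respect to $ds/(1+s)^2$. Substituting $y=1/(1+s)$ and using $t>t_c>-1/8$, we find that this mean is
\begin{align*}
1+\mu-\frac12\Big(\frac1{1+t}+\frac1{1+t_c}\Big)
&=\frac{13}{16}-\frac1{8(1+t)}-\frac1{2(1+t_c)}\\
&\geq\frac{13}{16}-\frac17-\frac47>0. \qedhere
\end{align*}
\end{proof}

\section{A vector field on the zero set}\label{s:zero}

We now continue $\nabla u$ into $Z$ by a field of length at most one whose divergence is a small multiple of $1/r$. Set
\[
T=\sqrt{\frac{1-t_c}{1+t_c}},\qquad \lambda=m(t_c)\,T,\qquad p=T-\lambda,\qquad \zeta=\frac{t_c-t}{1+t_c}.
\]
The variable $\zeta$ runs from $0$ on the free boundary to $1$ on the axis $t=-1$. By \eqref{e:m} and Lemma \ref{l:tc}, the constants $\lambda$ and $p$ are positive, and
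\begin{equation}\label{e:p}
p^2\leq\Big(\frac{13}{16}\Big)^2\,\frac{75}{59}=\frac{12675}{15104}<\frac{21}{25}\leq\kappa\leq1 .
\end{equation}
On $Z$ we define
\begin{equation}\label{e:Y}
Y=\big\langle-p\zeta,\ (1+t)(T+p\zeta)\big\rangle,\qquad W=\frac\lambda r\,Y .
\end{equation}

\begin{lemma}\label{l:zero}
In $Z$ we have
\[
|Y|\leq1,\qquad \dv Y=\frac\lambda r,\qquad \dv W=\frac{\lambda^2+\lambda p\zeta}{r^2}.
\]
\end{lemma}

\begin{proof}
Note that $1+t=(1+t_c)(1-\zeta)$ and $1-t=(1+t_c)(T^2+\zeta)$. The second component of $Y$ therefore has $t$-derivative $T+p\zeta-p(1-\zeta)=\lambda+2p\zeta$, and both divergences follow from \eqref{e:rules}. By \eqref{e:p} and the Cauchy--Schwarz inequality $(T+\zeta)^2\leq(1+\zeta)(T^2+\zeta)$,
\[
|Y|^2=\frac{p^2}{\kappa}\,\zeta^2+(1-\zeta)\frac{(T+p\zeta)^2}{T^2+\zeta}\leq\zeta^2+(1-\zeta)(1+\zeta)=1. \qedhere
\]
\end{proof}

On $\Omega$ we put $Y=\nabla u$, so that $\dv Y=0$ there. Both $Y$ and $W$ are now defined almost everywhere on $\C$. Below, their divergences are taken separately in $\Omega$ and in $Z$.

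\begin{lemma}\label{l:parts}
For every $w\in W^{1,2}_0(\C_1)$,
\[
\int_{\C_1}\big(Y\cdot\nabla w+w\dv Y\big)=0,\qquad \int_{\C_1}\big(2w\,W\cdot\nabla w+w^2\dv W\big)=0 .
\]
\end{lemma}

\begin{proof}
Away from the vertex, both fields are smooth in $\Omega$ and in $Z$, up to the boundary and across the axis. Their normal components agree on the two sides of $\{t=t_c\}$. Indeed, the second component of $Y$ there is
\[
(1-t_c^2)f'(t_c)=\sqrt{1-t_c^2}=(1+t_c)T,
\]
and the second component of $rW$ is
\[
(1-t_c)m(t_c)=\lambda(1+t_c)T .
\]
The divergence theorem, applied to $wY$ and $w^2W$, proves the identities for $w\in C_c^\infty(\C_1\setminus\{0\})$.

The cone $\C_1$ is bi-Lipschitz to the unit ball of $\R^3$. Hence such functions are dense in $W^{1,2}_0(\C_1)$, and the classical Hardy inequality $\|w/r\|_{L^2}\leq C\|\nabla w\|_{L^2}$ holds. Since $Y$, $r\dv Y$, $rW$ and $r^2\dv W$ are bounded, the identities pass to the limit.
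\end{proof}

\begin{theorem}\label{t:main}
Let $0\leq c\leq2/\sqrt{21}$; this includes all $0\le c\leq0.43$. If $\psi-u_c\in W^{1,2}_0(\C_1)$, then
\[
J_c(u_c)\leq J_c(\psi),
\]
with equality only if $\psi=u_c$. Thus $u_c$ is the unique minimizer for its boundary data, and its free boundary contains the vertex.
\end{theorem}

\begin{proof}
Replacing $\psi$ by $\max\{\psi,0\}$ preserves the boundary data, and it strictly lowers $J_c$ unless $\psi\geq0$. So we may assume $\psi\geq0$. With $w=\psi-u$,
\[
J_c(\psi)-J_c(u)=\int_{\C_1}\big(|\nabla w|^2+2\nabla u\cdot\nabla w+\chi_{\{\psi>0\}}-\chi_\Omega\big).
\]
We add the second identity of Lemma \ref{l:parts} and subtract twice the first. This gives $J_c(\psi)-J_c(u)=\int_{\C_1}I$, where
\begin{align*}
I={}&|\nabla w|^2+2(\nabla u-Y+wW)\cdot\nabla w\\
&-2w\dv Y+w^2\dv W+\chi_{\{\psi>0\}}-\chi_\Omega .
\end{align*}

In $\Omega$ we have $Y=\nabla u$ and $\dv Y=0$, so
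\[
I=\big(|\nabla w+wW|^2-\chi_{\{\psi=0\}}\big)+w^2\big(\dv W-|W|^2\big).
\]
Almost everywhere on $\{\psi=0\}$ we have $w=-u$ and $\nabla w=-\nabla u$. The first term is therefore nonnegative by Lemma \ref{l:gradient}. The second is positive wherever $w\neq0$, off the axis, by Lemma \ref{l:hardy}.

In $Z$ we have $u=0$ and $w=\psi\geq0$. Almost everywhere on $\{w=0\}$ we have $\nabla w=0$, and so $I=0$. Where $w>0$, put $z=\lambda w/r$, so that $wW=zY$. Lemma \ref{l:zero} gives
\begin{align*}
I&=|\nabla w|^2-2(1-z)\,Y\cdot\nabla w+(1-z)^2+\lambda p\zeta\,\frac{w^2}{r^2}\\
&\geq|\nabla w-(1-z)Y|^2+\lambda p\zeta\,\frac{w^2}{r^2}>0 .
\end{align*}

Thus $I\geq0$ almost everywhere, and $I>0$ almost everywhere on $\{w\neq0\}$. It follows that $J_c(\psi)>J_c(u)$ unless $w=0$.
\end{proof}

\end{document}
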